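# A SHORT PROOF OF THE POSTERIOR RATE THEOREM FOR NONIID OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Ghosal and van der Vaart on the rate of convergence of posterior distributions for general observations. The usual lower bound on the denominator of the posterior is replaced by one inequality, which follows from $\log y\le y-1$ and Bayes' formula. The argument needs no moment of the log likelihood ratio beyond the first, and it bounds the expected posterior second moment as well as the posterior tail. We also show that the entropy condition of the original statement needs a qualification in a boundary case, and we identify the sharp constants.

**1. Introduction.** Consider an observation $X^{(n)}$ from a model $(P_\theta^{(n)}:\theta\in\Theta)$ and a prior $\Pi_n$ on $\Theta$. If the observation is generated under $\theta_0$, one asks how fast the posterior distribution concentrates near $\theta_0$. Ghosal, Ghosh and van der Vaart [4] answered this question for i.i.d. samples in terms of tests, entropy and prior mass. Ghosal and van der Vaart [5], Theorem 1, removed all assumptions on the dependence structure.

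The proof in [5], like that in the monograph [6], follows the plan of Schwartz [11]. Local tests are combined into a global test, which controls the numerator of Bayes' formula. The denominator is bounded below outside an exceptional event, by Jensen's and Markov's inequalities. The two bounds are then divided, and auxiliary constants are tuned to make all error terms small. A second approach goes back to Le Cam [10]. One first studies the posterior under the mixture of the model over a small neighborhood of $\theta_0$, and then transfers the result to the true distribution. For i.i.d. observations and the Hellinger distance, Birgé [2] derived deviation bounds under this mixture and converted them into risk bounds for Bayes estimators, using convexity of the Kullback–Leibler divergence and a lemma of Barron. Kleijn [8] combined a testing inequality under the mixture with a transfer principle called remote contiguity.

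The arguments of [2] and [8] are the closest to ours, and the idea of changing measure so that Bayes' formula cancels the denominator is taken from this line of work. Our change of measure is the linearized Donsker–Varadhan inequality [3]. Inequalities of this type were applied to posterior distributions by Zhang [13], Kruijer and van der Vaart [9], and Zhang and Gao [12]. The last paper bounds the expected posterior loss under a global prior mass condition for a Rényi neighborhood. Prior mass conditions involving only the Kullback–Leibler divergence are not new either; see [2, 6, 13].

Our contribution is to reduce the probabilistic part of the proof to a single inequality, Lemma 1, applied once. We change measure to one parameter value at a time, and we apply the inequality to a loss that is switched off whenever a test rejects. All distances from $\theta_0$ are thereby treated together. There is no bound on the denominator, no exceptional event, no global test and no deviation bound to be transferred. Bounded and unbounded $n\varepsilon_n^2$ are covered by the same computation. We retain only the covering argument of Le Cam [10] and Birgé [1], on a single shell, and we prove it in full.

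Section 2 contains the statements. Section 3 explains why the entropy condition printed in [5] must be qualified. The proofs, which use no outside results, are in Section 4.

We write $Pf=\int f\,dP$, $\mathrm{KL}(p,q)=\int p\log(p/q)\,d\mu$ and $V_{k,0}(p,q)=\int p\,|\log(p/q)-\mathrm{KL}(p,q)|^k\,d\mu$. For $S\subset\Theta$ and a semimetric $e$ on $\Theta$, the covering number $N(\delta,S,e)$ is the least number of balls in $\Theta$ of radius $\delta$ that cover $S$. The packing number $D(\delta,S,e)$ is the largest number of points of $S$ with mutual distances greater than $\delta$. A test is a measurable function with values in $[0,1]$.

**2. General theorem.** Suppose that $P_\theta^{(n)}$ has a density $p_\theta^{(n)}(x)$, jointly measurable in $(x,\theta)$, relative to a $\sigma$-finite measure $\mu^{(n)}$. The posterior distribution is

$$d\Pi_n(\theta|x)=\frac{p^{(n)}_\theta(x)\,d\Pi_n(\theta)}{m_n(x)},\qquad m_n(x)=\int p^{(n)}_\theta(x)\,d\Pi_n(\theta). \tag{2.1}$$

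Where $m_n(x)$ is zero or infinite, we set it equal to the prior. Sets and functions on $\Theta$ that are integrated below are assumed measurable.

Let $d_n$ and $e_n$ be semimetrics on $\Theta$, and let $\xi,K>0$ be constants. The testing assumption is that, whenever $d_n(\theta_1,\theta_0)>r>0$, some test $\phi$ satisfies

$$P_{\theta_0}^{(n)}\phi\le e^{-Knr^2},\qquad \sup_{\theta:\,e_n(\theta,\theta_1)<\xi r}P_\theta^{(n)}(1-\phi)\le e^{-Knr^2}. \tag{2.2}$$

Given $\Theta_n\subset\Theta$, put $\Theta_n(\varepsilon)=\{\theta\in\Theta_n:d_n(\theta,\theta_0)<\varepsilon\}$. The entropy assumption may be made in either of two forms, each with a constant $\lambda\in(0,1)$:

$$\sup_{\varepsilon>\varepsilon_n}\log D\big(\lambda\xi\varepsilon,\Theta_n(\varepsilon),e_n\big)\le n\varepsilon_n^2; \tag{2.3}$$

$$\sup_{\varepsilon>\varepsilon_n}\log N\big(\tfrac12\xi\varepsilon,\Theta_n(\varepsilon),e_n\big)\le n\varepsilon_n^2\quad\text{and}\quad \xi d_n\le\lambda e_n. \tag{2.4}$$

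THEOREM 1. *Let $\varepsilon_n>0$ with $(n\varepsilon_n^2)^{-1}=O(1)$. Assume (2.2) and either (2.3) or (2.4). Let $B_n$ be a set of positive prior probability on which $\mathrm{KL}(p_{\theta_0}^{(n)},p_\theta^{(n)})\le n\varepsilon_n^2$, and suppose that, for a fixed $j_0$ and all integers $j\ge j_0$,*

$$\frac{\Pi_n(\theta\in\Theta_n:j\varepsilon_n<d_n(\theta,\theta_0)\le 2j\varepsilon_n)}{\Pi_n(B_n)}\le e^{Kn\varepsilon_n^2j^2/2}. \tag{2.5}$$

*Then*

$$P_{\theta_0}^{(n)}\int_{\Theta_n}d_n^2(\theta,\theta_0)\,d\Pi_n(\theta|X^{(n)})=O(\varepsilon_n^2). \tag{2.6}$$

*In particular, for every $M_n\to\infty$,*

$$P_{\theta_0}^{(n)}\Pi_n\big(\theta\in\Theta_n:d_n(\theta,\theta_0)\ge M_n\varepsilon_n\,\big|\,X^{(n)}\big)\to0. \tag{2.7}$$

Theorem 1 of [5] is the assertion (2.7) for the particular neighborhood

$$B_n(\theta_0,\varepsilon_n;k)=\big\{\theta:\mathrm{KL}(p_{\theta_0}^{(n)},p_\theta^{(n)})\le n\varepsilon_n^2,\ V_{k,0}(p_{\theta_0}^{(n)},p_\theta^{(n)})\le (n\varepsilon_n^2)^{k/2}\big\},\qquad k>1.$$

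The entropy conditions are compared in Section 3. Although the bound on $V_{k,0}$ plays no part in Theorem 1, it gives the following complements.

THEOREM 2. *Let the conditions of Theorem 1 hold with $B_n=B_n(\theta_0,\varepsilon_n;k)$ for some $k>1$.*

(i) *The left side of (2.7) is $O((n\varepsilon_n^2)^{-k/2})$.*

(ii) *If $\Pi_n(\Theta\setminus\Theta_n)/\Pi_n(B_n)=o(e^{-2n\varepsilon_n^2})$, then $P_{\theta_0}^{(n)}\Pi_n(\Theta\setminus\Theta_n|X^{(n)})\to0$.*

Part (ii) is Lemma 1 of [5]. Part (i) gives Theorem 2 of that paper. Indeed, for $\varepsilon_n\gtrsim n^{-\alpha}$ the bound is summable in $n$ if $k(1-2\alpha)>2$, which yields almost sure convergence, and it is $O(\varepsilon_n^2)$ if $k(1-2\alpha)>4\alpha$.

**3. The entropy condition.** The condition printed in [5] is the first half of (2.4), with no relation imposed between the semimetrics. The proof of Lemma 9 there, however, uses this number to bound the size of a separated set at the same radius. It thus treats $N$ as a packing number, which amounts to (2.3) with $\lambda=1/2$. Theorem 1 covers each of the following cases.

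- The condition used in the proof in [5], for arbitrary semimetrics.
- The printed condition when $d_n\le e_n$ and $\xi<1$. This includes the theorems of [5] on independent observations, Markov chains and white noise.
- The printed condition for arbitrary semimetrics, with $1/2$ replaced by any smaller constant. This follows from $D(2\delta,S,e)\le N(\delta,S,e)$.

The printed statement with no qualification at all is false, as the next example shows. The same example shows that $\lambda=1$ cannot be allowed in either (2.3) or (2.4).

EXAMPLE. Let $\Theta_n=\Theta$ consist of the integers $0,1,2,\ldots$ and one further point $\theta_0$. Let $d$ be the star metric, for which $0$ is at distance $1/2$ from every other point and all other pairs of distinct points are at distance $1$. Take $d_n=d$, $e_n=\xi d$, $K=1$ and $\varepsilon_n=n^{-1/2}$. Under an integer parameter $i$, let $X^{(n)}=i$. Under $\theta_0$, let $X^{(n)}$ be uniform on $\{1,\ldots,\ell_n\}$, where $\ell_n=\lceil e^n\rceil$. The prior puts mass $1/2$ at $\theta_0$ and spreads the rest uniformly over $\{1,\ldots,\ell_n\}$.

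If $d(\theta_1,\theta_0)>r$, then $r<1$ and $\{\theta:e_n(\theta,\theta_1)<\xi r\}\subset\{0,\theta_1\}$. The test $1\{X^{(n)}\in\{0,\theta_1\}\}$ has error probabilities at most $e^{-n}$ and $0$, so (2.2) holds. For $\varepsilon\le1$, the set $\Theta_n(\varepsilon)$ has at most two points. For $\varepsilon>1$, it lies in the $e_n$-ball of radius $\xi\varepsilon/2$ around $0$. Hence (2.3) and (2.4) both hold with $\lambda=1$. The ratio in (2.5) is at most $1$, because $\theta_0\in B_n(\theta_0,\varepsilon_n;k)$. Yet the posterior gives mass $1/2$ to the point $X^{(n)}$, which is at distance $1$ from $\theta_0$. Thus (2.7) fails for $M_n=n^{1/4}$.

**4. Proofs.** We fix $n$ and omit it from the notation for the experiment, the prior and the set $B_n$. We also write

$$P_0=P_{\theta_0},\qquad p_0=p_{\theta_0},\qquad s=n\varepsilon_n^2,\qquad \rho(\theta)=d_n(\theta,\theta_0).$$

The first lemma is the main step.

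LEMMA 1. *If $\Pi(B)>0$ and $\mathrm{KL}(p_0,p_\eta)\le s$ for all $\eta\in B$, then, for every jointly measurable $f\ge0$,*

$$P_0\int f(X,\theta)\,d\Pi(\theta|X)\le s+\frac1{\Pi(B)}\int P_\theta\big(e^{f(X,\theta)}-1\big)\,d\Pi(\theta). \tag{4.1}$$

PROOF. Put $G(x)=\int(e^{f(x,\theta)}-1)\,d\Pi(\theta|x)\ge0$. For $\eta\in B$, both $p_0$ and $p_\eta$ are positive $P_0$-almost surely, and $\log y\le y-1$ gives

$$f(x,\theta)\le\log\frac{p_0}{p_\eta}(x)+e^{f(x,\theta)}\frac{p_\eta}{p_0}(x)-1.$$

Integrating over $\theta$ by the posterior and over $x$ by $P_0$, we see that the left side of (4.1) is at most $s+P_\eta G$. Now average over $\eta\in B$ by the prior. By Fubini's theorem and (2.1),

$$\int_BP_\eta G\,d\Pi(\eta)\le\int G\,m\,d\mu=\int P_\theta\big(e^{f(X,\theta)}-1\big)\,d\Pi(\theta). \qquad\square$$

The second lemma is the covering argument, for the disjoint shells

$$T_j=\{\theta\in\Theta_n:(2j-2)\varepsilon_n\le\rho(\theta)<2j\varepsilon_n\}.$$

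LEMMA 2. *Assume (2.2) and either (2.3) or (2.4). For every integer $j>3/(1-\lambda)$, there is a test $\psi_j$ with $P_0\psi_j\le e^{s-Kj^2s}$ and $P_\theta(1-\psi_j)\le e^{-Kj^2s}$ for all $\theta\in T_j$.*

PROOF. It suffices to find $r\ge j\varepsilon_n$ and at most $e^s$ points with $\rho>r$ whose open $e_n$-balls of radius $\xi r$ cover $T_j$. The maximum of the corresponding tests (2.2), or zero if $T_j$ is empty, then has the stated properties. We use the entropy condition at $\varepsilon=2j\varepsilon_n$.

Under (2.3), take a maximal subset of $T_j$ with mutual $e_n$-distances greater than $2\lambda\xi j\varepsilon_n$. Then $r=(2j-3)\varepsilon_n$ works, since $2\lambda j<2j-3$ and $j>3$.

Under (2.4), cover $T_j$ by at most $e^s$ balls of $e_n$-radius $\xi j\varepsilon_n$, each meeting $T_j$. Their centers satisfy $\rho\ge(2j-2-\lambda j)\varepsilon_n>(j+1)\varepsilon_n$, so $r=(j+1)\varepsilon_n$ works. $\square$

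PROOF OF THEOREM 1. Fix an integer $J>\max\{j_0,\,3/(1-\lambda),\,4/K\}$. For $j\ge J$, put $t_j=Kj^2s/4$, so that $t_j\ge js$. Since $2j-2>j$, the shell $T_j$ lies in the set in the numerator of (2.5). That condition and Lemma 2 give

$$P_0\psi_j\le e^{-3t_j},\qquad \sup_{\theta\in T_j}P_\theta(1-\psi_j)\le e^{-4t_j},\qquad \frac{\Pi(T_j)}{\Pi(B)}\le e^{2t_j}. \tag{4.2}$$

Apply Lemma 1 to $f(x,\theta)=\sum_{j\ge J}t_j(1-\psi_j(x))1_{T_j}(\theta)$. Using $e^{tu}-1\le e^tu$ for $0\le u\le1$, and then (4.2), we obtain

$$
\begin{aligned}
\sum_{j\ge J}t_j\,P_0\Pi(T_j|X)
&\le\sum_{j\ge J}t_jP_0\psi_j+P_0\int f(X,\theta)\,d\Pi(\theta|X)\\
&\le\sum_{j\ge J}t_je^{-3t_j}+s+\sum_{j\ge J}e^{t_j}e^{-4t_j}e^{2t_j}\\
&\le s+2\sum_{j\ge1}e^{-js}\le s+\frac2s .
\end{aligned}
$$

On $T_j$ we have $\rho^2<4j^2\varepsilon_n^2=16t_j\varepsilon_n^2/(Ks)$, and on the part of $\Theta_n$ outside these shells we have $\rho<2J\varepsilon_n$. Therefore

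$$P_0\int_{\Theta_n}\rho^2\,d\Pi(\cdot|X)\le\Big[4J^2+\frac{16}K\Big(1+\frac2{s^2}\Big)\Big]\varepsilon_n^2 .$$

This proves (2.6), and (2.7) follows by Markov's inequality. $\square$

PROOF OF THEOREM 2. We change measure by truncating the likelihood ratio instead, as in [7, 8]. For a set $A\subset\Theta$ and a test $\phi$, let $U=(1-\phi)\Pi(A|X)\in[0,1]$. For $\eta\in B$ and $u>0$, Markov's inequality gives $P_0(\log(p_0/p_\eta)>s+u)\le s^{k/2}u^{-k}$. Hence $P_0U\le s^{k/2}u^{-k}+e^{s+u}P_\eta U$. Averaging over $\eta\in B$ as in Lemma 1 yields

$$P_0\Pi(A|X)\le P_0\phi+\frac{s^{k/2}}{u^k}+\frac{e^{s+u}}{\Pi(B)}\int_AP_\theta(1-\phi)\,d\Pi(\theta). \tag{4.3}$$

For (i), take $A=\bigcup_{j\ge J}T_j$, $\phi=\sup_{j\ge J}\psi_j$ and $u=s$. The set $A$ contains the set in (2.7) once $M_n\ge2J$. By (4.2) and $t_j\ge js\ge 2s$, the right side of (4.3) is at most

$$s^{-k/2}+\sum_{j\ge J}\big(e^{-3t_j}+e^{2s-2t_j}\big)\le s^{-k/2}+\frac2{e^s-1}=O(s^{-k/2}).$$

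For (ii), choose $v_n\to\infty$ with $\Pi(\Theta\setminus\Theta_n)/\Pi(B)\le e^{-2s-2v_n}$. Take $A=\Theta\setminus\Theta_n$, $\phi=0$ and $u=s+v_n$. For large $n$ we have $u\ge2\sqrt{sv_n}$, so the right side of (4.3) is at most $(4v_n)^{-k/2}+e^{-v_n}\to0$. $\square$
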